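\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,url}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\OP}{\mathbb{OP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Hadamard's problem on metric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve Hadamard's problem for the wave equation with an inverse square potential on a cone over a smooth closed manifold, in every dimension. Huygens' principle holds precisely when the link is covered by $S^{2m}$, $\CP^{2m+1}$, $\HP^m$ or $\OP^2$, with the symmetric metric of diameter $\pi$, and the coefficient of the potential is an explicit constant. In particular, without a potential the only such cones are $\R^n$ and $\R^n/\{\pm1\}$ with $n$ odd. No analyticity, symmetry or curvature assumption is made. The proof combines the absence of a late-time tail, which makes the geodesic flow of the link periodic, with a parity constraint on its conjugate points.
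\end{abstract}

\maketitle

\section{Introduction}

We study Hadamard's problem \cite{Had}, that of determining the wave equations which obey Huygens' principle, for scale invariant operators on cones. Let $(Y,h)$ be a smooth, closed, connected Riemannian manifold of dimension $d\ge2$. The cone with link $Y$ is the manifold of dimension $n=d+1$ given by
\[
X=(0,\infty)_r\times Y,\qquad g=dr^2+r^2h .
\]
For a real function $V\in C^\infty(Y)$ we consider
\begin{equation}\label{eq:wave}
(\partial_t^2+L)u=0,\qquad L=\Delta_g+\frac{V(y)}{r^2},
\end{equation}
where all Laplacians are nonnegative. Put $\rho=(d-1)/2$. We assume the Hardy condition $\Delta_h+V+\rho^2\ge0$, take the Friedrichs extension of $L$, and write
\[
\nu=\sqrt{\Delta_h+V+\rho^2}.
\]

Let $E(t,p,p')$ be the Schwartz kernel of $\sin(t\sqrt L)/\sqrt L$. We say that \eqref{eq:wave} satisfies \emph{Huygens' principle} if the support of $E$ has empty interior in $(0,\infty)\times X\times X$. This follows from the usual requirement that $E$ be supported on the light cone. It permits a sharp signal along every geodesic, minimizing or not, and also a sharp signal diffracted by the tip.

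Our main result is the following classification.

\begin{theorem}\label{thm:main}
Equation \eqref{eq:wave} satisfies Huygens' principle if and only if both of the following hold.
\begin{enumerate}
\item The universal cover of $Y$ is one of
\[
S^d\ (d\text{ even}),\qquad \CP^{d/2}\ (d/2\text{ odd}),\qquad \HP^{d/4},\qquad \OP^2,
\]
with its symmetric metric of diameter $\pi$.
\item With $a=d,2,4,8$ respectively, and $\beta=(d-a)/4$, we have
\[
V\equiv-\beta(d-1-\beta).
\]
\end{enumerate}
\end{theorem}

For example, the cones over $\CP^3$, $\HP^2$ and $\OP^2$ satisfy Huygens' principle with the potentials $-4/r^2$, $-6/r^2$ and $-26/r^2$. Their fundamental solutions are given in \eqref{eq:explicit} below. In every curved example the potential is attractive, and so the case of a pure cone has a simpler answer.

\begin{theorem}\label{thm:flat}
Suppose that $V\ge0$. Then \eqref{eq:wave} satisfies Huygens' principle if and only if $n$ is odd, $V=0$, and $X$ is $\R^n\setminus\{0\}$ or its quotient by $\{\pm1\}$.
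\end{theorem}

The main difficulty is that $Y$ may have conjugate points and short closed geodesics, so that the light cone may have many sheets and arbitrary caustics. We extract two facts from Huygens' principle. The vanishing of the tail behind the diffracted front forces the geodesic flow of $Y$ to be $2\pi$-periodic. The sharpness of the direct fronts forces every conjugate point at distance less than $\pi$ to have even multiplicity. Periodicity alone is far from rigid, as Zoll metrics show. We prove by Morse theory that the two facts, together with a congruence for the Maslov index, make the injectivity radius of the universal cover equal to its diameter.

\begin{remark}
To identify the metric in Theorem~\ref{thm:main} we use the recent solution of the Blaschke conjecture, in the preprint \cite{OAI}: a closed connected Riemannian manifold whose injectivity radius equals its diameter is a compact rank one symmetric space. It is used exactly once. The proofs of Theorem~\ref{thm:flat} and of the ``if'' part of Theorem~\ref{thm:main} do not depend on it.
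\end{remark}

There is a long history of work on Hadamard's problem, for which we refer to G\"unther \cite{Gun}. Potentials homogeneous of degree $-2$ have been central to it since Stellmacher \cite{Ste} used them to give the first nontrivial examples. Further examples on flat space were found by Berest--Veselov \cite{BV} and Chalykh--Feigin--Veselov \cite{CFV}, and Berest \cite{Ber} solved the problem for homogeneous potentials depending on two variables. These potentials are singular along hyperplanes, so they do not come from smooth functions on the link. For examples on symmetric spaces with even root multiplicities, see Chalykh--Veselov \cite{CV} and the references there.

On general cones, the wave kernel was computed by Cheeger--Taylor \cite{CT}. Their formula shows that an angular mode has no tail exactly when the corresponding eigenvalue of $\nu$ lies in $\frac12+\Z$. This criterion, which we use in Lemma~\ref{lem:tail}, also appears in the late-time expansions of Baskin--Marzuola \cite{BM} for cones and of Baskin--Gell-Redman--Marzuola \cite{BGM} for inverse square potentials. The closest earlier rigidity result is due to Galkowski--Wunsch \cite{GW}, who study the related class of cones that do not diffract singularities. For $V=0$ and analytic $Y$ they prove that the geodesic flow of such a link is $2\pi$-periodic, and that $Y$ is $S^2$ or $\RP^2$ when $d=2$. They conjecture that it is always a spherical space form. Theorem~\ref{thm:flat} gives this conclusion for smooth links of every dimension under Huygens' principle; we do not prove their conjecture for all non-diffractive cones. We know of no earlier classification of Huygens cones in higher dimensions.

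The paper is organized as follows. Section~\ref{sec:tails} derives the constraints on the geodesic flow of $Y$, and Section~\ref{sec:geometry} draws their geometric consequences. Section~\ref{sec:proof} proves the two theorems. Appendix~\ref{sec:calc} contains the computation of the Hadamard coefficients.

\section{Wave tails and conjugate points}\label{sec:tails}

Throughout this section we assume Huygens' principle. Write $p=(r,y)$ and $p'=(r',y')$, and let $\phi_l$ be a real orthonormal basis of $L^2(Y)$ with $\nu\phi_l=\nu_l\phi_l$. Separation of variables \cite{CT} gives
\begin{equation}\label{eq:modes}
E=(rr')^{-\rho}\sum_l e_{\nu_l}(t,r,r')\,\phi_l(y)\phi_l(y'),\qquad
e_{\nu_l}=\int_0^\infty\sin(t\lambda)J_{\nu_l}(\lambda r)J_{\nu_l}(\lambda r')\,d\lambda .
\end{equation}
With $A=(r^2+r'^2-t^2)/(2rr')$, Macdonald's formula \cite[\S13.46]{Wat} reads
\begin{equation}\label{eq:macdonald}
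\sqrt{rr'}\,e_{\nu_l}=
\begin{cases}
0,&0<t<|r-r'|,\\
\frac12P_{\nu_l-1/2}(A),&|r-r'|<t<r+r',\\
\frac1\pi\cos(\pi\nu_l)\,Q_{\nu_l-1/2}(-A),&t>r+r',
\end{cases}
\end{equation}
where $P$ and $Q$ are the Legendre functions. In particular,
\begin{equation}\label{eq:Q}
Q_{\nu_l-1/2}(\cosh\eta)=\int_\eta^\infty\frac{e^{-\nu_ls}}{\sqrt{2\cosh s-2\cosh\eta}}\,ds>0 .
\end{equation}

We first look at the region $t<r+r'$. By finite speed of propagation, $E$ there agrees locally with the wave kernel of a smooth operator on a complete manifold, obtained by modifying $g$ and the potential near the tip.

Call $(y,y')$ \emph{generic} if $y\ne y'$ and the geodesics of length at most $\pi$ joining these points have nonconjugate endpoints and pairwise distinct lengths, none equal to $\pi$. Such pairs form an open dense set. This follows from Sard's theorem and from the fact that two distinct geodesics of equal length arrive at $y$ in different directions, so that their lengths have different gradients in $y$.

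A geodesic $b$ from $y'$ to $y$ of length $\theta_b<\pi$ spans a flat sector in $X$. The segment from $p'$ to $p$ in this sector is a geodesic of $X$, of length
\[
\sigma_b=(r^2+r'^2-2rr'\cos\theta_b)^{1/2}<r+r',
\]
and every nonradial geodesic of $X$ arises in this way. Its Jacobi fields normal to the sector are the variations coming from Jacobi fields along $b$. The two geodesics therefore have the same Morse index $m_b$.

\begin{lemma}\label{lem:parity}
The dimension $d$ is even. Along every geodesic of $Y$, each conjugate point at distance less than $\pi$ has even multiplicity.
\end{lemma}

\begin{proof}
Put $k=(d-2)/2$. Near a generic pair, and for $0<t<r+r'$, the kernel $E$ is smooth away from the finitely many disjoint hypersurfaces $t=\sigma_b$. Near each of them it is a classical conormal distribution with leading term
\[
C_b\int e^{i\tau(t-\sigma_b)}(i\tau)^k\,e^{i\pi m_b(\sgn\tau)/2}\,d\tau,\qquad C_b\neq0,
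\]
the last factor being the Maslov factor; see \cite{DG}. Since the support of $E$ has empty interior, $E$ vanishes wherever it is smooth. Near $t=\sigma_b$ it is thus a finite sum of derivatives of $\delta(t-\sigma_b)$, and its leading amplitude is a polynomial in $\tau$. This forces $k$ to be an integer and $m_b$ to be even.

A geodesic of length less than $\pi$ with nonconjugate endpoints can be perturbed, without changing its index, to one with generic endpoints. All such geodesics therefore have even index, and the claim follows from the Morse index theorem.
\end{proof}

From now on $k=(d-2)/2=\rho-\frac12$ is a nonnegative integer.

\begin{lemma}\label{lem:tail}
The kernel $E$ vanishes for $t>r+r'$, and every $\nu_l$ lies in $\frac12+\Z$. The geodesic flow of $Y$ at time $2\pi$ is the identity. The number $\mu$ of conjugate points in $(0,2\pi]$, counted with multiplicity, is the same on all unit speed geodesics, and $\mu\equiv2\pmod4$.
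\end{lemma}

\begin{proof}
By \eqref{eq:Q}, the series \eqref{eq:modes} converges in $C^\infty$ on $\{t>r+r'\}$. Hence $E$ vanishes there, and \eqref{eq:macdonald} gives $\cos(\pi\nu_l)=0$ for all $l$. In other words,
\begin{equation}\label{eq:period}
e^{-2\pi i\nu}=-\mathrm{Id}.
\end{equation}
The operator $\nu$ is pseudodifferential, with principal symbol $|\xi|_h$ and vanishing subprincipal symbol. So $e^{-2\pi i\nu}$ is an elliptic Fourier integral operator associated with the geodesic flow at time $2\pi$, and this flow must be the identity.

The number $\mu$ is the Maslov index of the loop of vertical Lagrangian subspaces along a closed orbit. It is constant because the unit sphere bundle is connected. The principal symbol of $e^{-2\pi i\nu}$ is $i^{-\mu}$ \cite[\S3]{DG}, so \eqref{eq:period} gives $\mu\equiv2\pmod 4$.
\end{proof}

\section{The geometry of the link}\label{sec:geometry}

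This section uses only the geometric conclusions of Lemmas~\ref{lem:parity} and~\ref{lem:tail}. Let $M$ be the universal cover of $Y$, let $\Gamma$ be its deck group, and let $\theta$ be its distance function.

\begin{proposition}\label{prop:blaschke}
The manifold $M$ is compact, and its injectivity radius and diameter both equal $\pi$. Its integral cohomology is that of one of the spaces in Theorem~\ref{thm:main}. With the corresponding value of $a$, every geodesic has a conjugate point of multiplicity $a-1$ at distance $\pi$.
\end{proposition}

We need two results about closed manifolds all of whose geodesics are closed. The first is the Bott--Samelson theorem, in the form proved in \cite{FLS}: the fundamental group is finite, and the universal cover has the integral cohomology ring of a compact rank one symmetric space. As $d$ is even, this says that $M$ is compact and
\[
H^*(M;\Z)=\Z[\xi]/(\xi^{m+1}),\qquad a:=\deg\xi\in\{2,4,8,d\},\qquad am=d .
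\]

The second is due to Radeschi--Wilking \cite{RW}. If $M$ is simply connected and all its geodesics are closed, then the energy on the free loop space $\Lambda M$ is a Morse--Bott function which is perfect for $H^*_{S^1}(\Lambda M,M;\Q)$. If $M$ is spin, its negative bundles are orientable. In that case every connected critical manifold of positive energy and index $i$ contributes a summand $\Q$ to $H^i_{S^1}(\Lambda M,M;\Q)$.

Call a pair of points of $M$ \emph{regular} if they are not conjugate along any geodesic. Regular pairs are dense by Sard's theorem.

\begin{lemma}\label{lem:lift}
The geodesic flow of $M$ at time $2\pi$ is the identity.
\end{lemma}

\begin{proof}
This map covers the identity of the unit sphere bundle of $Y$, so it equals $d\alpha$ for some $\alpha\in\Gamma$. Along a geodesic, let $B(t)$ be the matrix, in a parallel frame, of the normal Jacobi fields with $B(0)=0$ and $B'(0)=I$. Then $B(2\pi)=0$, and $B'(2\pi)$ is the matrix of $d\alpha$ on the normal space. At a conjugate point, $\det B$ vanishes to order equal to the multiplicity. Its sign just after $2\pi$ is therefore $(-1)^\mu=1$, so $\alpha$ preserves orientation.

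It follows that either $\alpha^*\xi=\xi$, or $\alpha^*\xi=-\xi$ and $m$ is even. The Lefschetz number of $\alpha$ is $m+1$ or $1$, respectively. Thus $\alpha$ has a fixed point and is the identity.
\end{proof}

The next lemma compares degree with length through Pontryagin powers, in the spirit of Gromov \cite{Gro}.

\begin{lemma}\label{lem:mu}
We have $\mu=d+a-2$. Consequently $d\equiv a\pmod4$, and $M$ is spin.
\end{lemma}

\begin{proof}
Let $\kappa=\mu-(d-1)$ be the number of conjugate points in $(0,2\pi)$. It is odd. All normal Jacobi fields are $2\pi$-periodic, so a conjugate point at time $t$ corresponds to one of the same multiplicity at time $2\pi-t$ on the reversed geodesic. By Lemma~\ref{lem:parity}, all multiplicities in $(0,\pi)\cup(\pi,2\pi)$ are even, and hence the multiplicity at $\pi$ is odd. A geodesic with nonconjugate endpoints, of length $\ell$ and index $i$, therefore has $\ell\neq\pi,2\pi$ and
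\begin{equation}\label{eq:indices}
\begin{cases}
i\text{ is even}&\text{if }\ell<\pi,\\
i\text{ is odd and }i\le\kappa&\text{if }\pi<\ell<2\pi,\\
i\ge\mu&\text{if }\ell>2\pi.
\end{cases}
\end{equation}
In all cases $i\le\mu(1+\ell/2\pi)$.

Put $\mu_0=d+a-2$, an even number. The rational homotopy groups of the based loop space $\Omega M$ are nonzero exactly in degrees $a-1$ and $\mu_0$. By the Milnor--Moore theorem \cite{MM}, $H_{a-1}(\Omega M;\Q)\ne0$, and there is a class $\Theta\in H_{\mu_0}(\Omega M;\Q)$ all of whose Pontryagin powers are nonzero.

By Morse theory, a regular pair is joined by a geodesic of index $a-1$. Since $a-1$ is odd and $a-1\le d-1<\mu$, \eqref{eq:indices} gives $a-1\le\kappa$. That is, $\mu\ge\mu_0$.

Suppose that $\mu>\mu_0$, and let $l\ge1$ be maximal with $l\mu_0<\mu$. Then $\mu\le(l+1)\mu_0\le2l\mu_0$. Since $2l\mu_0$ is divisible by $4$ and $\mu$ is not,
\begin{equation}\label{eq:big}
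l\mu_0>\mu/2 .
\end{equation}
Take a regular pair $(x,y)$ with $\theta(x,y)<\varepsilon$, and use the minimizing segment to identify $\Omega M$ with the space of paths from $x$ to $y$. By \eqref{eq:indices}, every geodesic of index $l\mu_0$ from $x$ to $y$ is shorter than $\pi$. So $\Theta^l$ is represented by paths of energy at most $\pi^2$.

Square roots of energy bounds add under suitably parametrized concatenation. Hence the nonzero class $\Theta^{lN}$ is represented by paths of energy at most $N^2(\pi+\varepsilon)^2$. There is thus a geodesic of index $lN\mu_0$ and length at most $N(\pi+\varepsilon)$, whence
\[
lN\mu_0\le\mu\Bigl(1+\frac{N(\pi+\varepsilon)}{2\pi}\Bigr).
\]
Letting $N\to\infty$ and then $\varepsilon\to0$ contradicts \eqref{eq:big}. Therefore $\mu=\mu_0$.

As $a$ is even, $\mu\equiv2\pmod 4$ now gives $d\equiv a\pmod4$. If $a>2$, then $H^2(M;\Z/2)=0$. If $a=2$, then $m$ is odd and $\mathrm{Sq}^2\xi^{m-1}=(m-1)\xi^m=0$, so $w_2(M)=0$ by Wu's formula.
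\end{proof}

\begin{lemma}\label{lem:zoll}
No nonconstant closed geodesic of $M$ is shorter than $2\pi$.
\end{lemma}

\begin{proof}
The first nonzero homotopy group of $M$ is $\pi_a(M)=\Z$. Hence the first nonzero homology group of $(\Lambda M,M)$ is $\Z$, in degree $a-1$. By the spectral sequence of the Borel construction, $H^i_{S^1}(\Lambda M,M;\Q)$ vanishes for $i<a-1$ and has dimension one for $i=a-1$.

The geodesics of length $2\pi$ form a critical manifold. Along any of them, all normal Jacobi fields lie in the kernel of the periodic index form, and modulo these every periodic normal field vanishes at time $0$. The index of this critical manifold is therefore the index with fixed endpoints, namely $\kappa=a-1$.

A shorter closed geodesic would have an iterate of length $2\pi$. Since iteration does not decrease the index, it would lie in a second critical manifold of index at most $a-1$. This contradicts the theorem of Radeschi--Wilking.
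\end{proof}

It remains to exclude conjugate points before time $\pi$. For this we extend Klingenberg's argument on the injectivity radius to conjugate pairs. We combine it with the fact, familiar from \cite{BS}, that a Morse function with only even indices is perfect.

\begin{proof}[Proof of Proposition~\ref{prop:blaschke}]
Suppose that the injectivity radius $\tau$ of $M$ is less than $\pi$. By Klingenberg's lemma, $\tau$ is the minimum of the conjugate radius and half the length of a shortest closed geodesic. By Lemma~\ref{lem:zoll}, there is then a geodesic $\gamma_0$ of length $\tau$ whose endpoints $q=(x,y)$ are conjugate along it. Note that every geodesic of length $\tau$ is minimizing.

Let $\mathcal M$ be the compact set of unit speed geodesics of length $\tau$ from $x$ to $y$, and put
\[
e(\gamma)=\tfrac1{\sqrt2}\bigl(-\gamma'(0),\gamma'(\tau)\bigr)\in T_q(M\times M),\qquad K=e(\mathcal M).
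\]
The set $K$ consists of unit vectors. It contains no antipodal pair, since such a pair would form a closed geodesic of length $2\tau$.

\emph{Step 1: $K$ lies in an open half-space.} Put $\psi(w)=\min_{e\in K}\langle w,e\rangle$. The first variation formula gives
\begin{equation}\label{eq:firstvar}
\theta(\exp_qw)=\tau+\sqrt2\,\psi(w)+o(|w|).
\end{equation}
Suppose that $\psi(w)<0$. Along a sequence $\varepsilon\to0^+$, the minimizing geodesics with endpoints $\exp_q(\varepsilon w)$ converge to some $\gamma\in\mathcal M$. Extend each of them, equally at its two ends, to length $\tau$. By \eqref{eq:firstvar}, the new endpoints are
\[
\exp_q\bigl(\varepsilon(w+|\psi(w)|\,e(\gamma))+o(\varepsilon)\bigr).
\]
They are at distance exactly $\tau$. Using \eqref{eq:firstvar} again, we obtain
\begin{equation}\label{eq:support}
\psi\bigl(w+|\psi(w)|\,e(\gamma)\bigr)=0 .
\end{equation}

Now let $v$ be a unit vector which is a nonnegative linear combination of elements of $K$, and take $w=-v$. Then $-1\le\psi(w)<0$. By \eqref{eq:support}, the vector $-v+|\psi(w)|e(\gamma)$ has nonnegative inner product with every element of $K$, and hence with $v$. Thus $|\psi(w)|\langle e(\gamma),v\rangle\ge1$, which forces $v=e(\gamma)\in K$.

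If $0$ lay in the convex hull of $K$, the negative of some element of $K$ would be such a vector $v$, giving an antipodal pair. So $0$ is not in the convex hull, and there is $w_0$ with $\langle w_0,e\rangle<0$ for all $e\in K$.

\emph{Step 2: a contradiction.} Fix an integer $N>16/\tau^2$. For $q'=(z_0,z_N)\in M\times M$, define a function on $M^{N-1}$ and its sublevel sets by
\[
\En_{q'}(z_1,\dots,z_{N-1})=N\sum_{i=0}^{N-1}\theta(z_i,z_{i+1})^2,\qquad P^c(q')=\{\En_{q'}\le c^2\}.
\]
The function $\En_{q'}$ depends continuously on $q'$ in the uniform norm. On $\{\En_{q'}<16\}$ it is smooth, and its critical points are the geodesics with endpoints $q'$, with their usual index and nullity \cite[\S16]{Mil}. We identify $\mathcal M$ with the set of minima of $\En_q$.

Fix $c'\in(\tau,\pi)$. At $\gamma\in\mathcal M$, the derivative of $\En_q$ with respect to $q$ in the direction $w_0$ is $2\sqrt2\,\tau\langle w_0,e(\gamma)\rangle<0$. We can therefore choose $q_1$ near $q$ and $c<\tau$ such that
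\[
\En_{q_1}<c^2\ \text{ on }\mathcal M,\qquad \sup|\En_{q_1}-\En_q|<c'^2-\tau^2 .
\]
Since $c$ is below the injectivity radius, $P^c(q_1)$ contains exactly one critical point, a nondegenerate minimum. It is thus a contractible neighborhood of $\mathcal M$. Choose $0<\varepsilon<c'-\tau$ with $P^{\tau+2\varepsilon}(q)\subset P^c(q_1)$. For all $q_2$ sufficiently near $q$ we then have
\begin{equation}\label{eq:sandwich}
P^{\tau+\varepsilon}(q_2)\subset P^c(q_1)\subset P^{c'}(q_2).
\end{equation}

Extending $\gamma_0$ slightly past its conjugate point and perturbing, we may take $q_2$ to be a regular pair joined by a geodesic of positive index and length less than $\tau+\varepsilon$. By Lemma~\ref{lem:parity}, every critical point in $P^{c'}(q_2)$ has even index. Hence $P^{\tau+\varepsilon}(q_2)$ has nonzero homology in a positive degree, and its homology injects into that of $P^{c'}(q_2)$. This contradicts \eqref{eq:sandwich}, in which the middle space is contractible.

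Thus $\tau\ge\pi$. The diameter is at most $\pi$ by Lemma~\ref{lem:lift}, so both equal $\pi$. There are no conjugate points in $(0,\pi)$, and by reversal there are none in $(\pi,2\pi)$. The multiplicity at $\pi$ is therefore $\kappa=a-1$. The statement about cohomology follows from $d\equiv a\pmod4$.
\end{proof}

\section{Hadamard expansions and Proof of Theorems~\ref{thm:main} and~\ref{thm:flat}}\label{sec:proof}

We lift $V$ to $M$, and write $\nu^2=\Delta+V+\rho^2$ on $M$ as well. In polar coordinates $(\theta,v)\in(0,\pi)\times S_xM$ about a point $x$, the volume element is $\omega(\theta,v)\,d\theta\,dv$. Define smooth functions $u_j(y,x)$ on $\{\theta(y,x)<\pi\}$ by
\begin{equation}\label{eq:uj}
\begin{aligned}
u_0&=\bigl(\sin^{d-1}\theta/\omega\bigr)^{1/2},\\
u_j&=-\frac{u_0}{4\sin^j\theta}\int_0^\theta\frac{\sin^{j-1}\theta'}{u_0}\,\bigl(\nu^2-(\rho-j+1)^2\bigr)u_{j-1}\,d\theta',\qquad j\ge1 .
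\end{aligned}
\end{equation}
Here $\nu^2$ acts in $y$, and the integral is along the ray from $x$. We verify in Appendix~\ref{sec:calc} that the functions $(rr')^{-j}u_j$ are the Hadamard coefficients of $L$ on the cone over $M$. That is, with $\sigma^2=r^2+r'^2-2rr'\cos\theta$, the singularity of the wave kernel at $t=\sigma$ is given by the series
\begin{equation}\label{eq:hadamard}
\frac1{2\pi^{k+1}}\sum_{j\ge0}\frac{u_j}{(rr')^j}\,\chi_+^{j-k-1}(t^2-\sigma^2),
\end{equation}
where $\chi_+^{l}(s)=s_+^l/l!$ and $\chi_+^{-l-1}=\delta^{(l)}$ for integers $l\ge0$; see \cite[\S17.4]{Hor}.

We continue to assume Huygens' principle. We use the standard description of the cut locus $F_x=\{y:\theta(y,x)=\pi\}$ when the injectivity radius equals the diameter \cite[Chapter~5]{Bes}. It is a closed submanifold of codimension $a$, and $v\mapsto\exp_x(\pi v)$ is a submersion of $S_xM$ onto $F_x$. Every geodesic leaving $F_x$ orthogonally reaches $x$ at time $\pi$.

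\begin{lemma}\label{lem:bounded}
We have $u_j=0$ for $j>k$. For every $x\in M$ and every $j$, the function $u_j(\cdot,x)$ is bounded on $M\setminus F_x$.
\end{lemma}

\begin{proof}
Let $y,x\in M$ lie over a generic pair. By Proposition~\ref{prop:blaschke}, the hypersurfaces $t=\sigma_b$ of Section~\ref{sec:tails} correspond to the pairs $(\alpha y,x)$ with $\alpha\in\Gamma$. The kernel $E$ vanishes on both sides of each. It therefore has no jump across them, and equals the sum of the terms with $j\le k$ in \eqref{eq:hadamard} near each of them. In particular $u_{k+1}$ vanishes on a dense set, hence everywhere, and \eqref{eq:uj} gives $u_j=0$ for all $j>k$.

Next we show that, over generic pairs, $E$ has no part supported on $t=r+r'$. Since $\nu_l-\frac12$ is a nonnegative integer, \eqref{eq:macdonald} gives $|e_{\nu_l}|\le\frac12(rr')^{-1/2}$. So the pairing of $E$ with a smooth function on $Y\times Y$ is a locally bounded function of $(t,r,r')$. As $E$ vanishes on both sides of $t=r+r'$, it vanishes near that hypersurface.

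We now integrate $E$ over $t>0$ in two ways. Let $s=|\log(r/r')|>0$. The generating function of the Legendre polynomials gives $\int_0^\infty e_{\nu_l}\,dt=e^{-s\nu_l}/(2\nu_l)$. On the other hand, $\int_0^\infty\delta^{(k-j)}(t^2-\sigma^2)\,dt$ is a positive multiple of $\sigma^{2j-2\rho}$, and $\sigma^2=2rr'(\cosh s-\cos\theta)$. Thus there are constants $c_j>0$ such that
\begin{equation}\label{eq:green}
\sum_{\alpha\in\Gamma}G_s(\alpha y,x)=\sum_l\frac{e^{-s\nu_l}}{2\nu_l}\phi_l(y)\phi_l(x),\qquad
G_s=\sum_{j=0}^kc_ju_j\,(\cosh s-\cos\theta)^{j-\rho}.
\end{equation}
By continuity this holds whenever $\theta(\alpha y,x)<\pi$ for all $\alpha$. The sum over $l$ is smooth on $M\times M$.

Fix $x$. If $x'\ne x$, then $F_x\cap F_{x'}$ is nowhere dense in $F_x$. Otherwise the two submanifolds would share a normal geodesic, which would reach both $x$ and $x'$ at time $\pi$. Hence for a dense set of $v\in S_xM$, all terms with $\alpha\ne1$ in \eqref{eq:green} remain bounded along the ray $y=\exp_x(\theta v)$ as $\theta\to\pi$. So does $G_s(y,x)$. Taking $k+1$ different values of $s$ and inverting a Vandermonde matrix, we find that each $u_j$ is bounded along these rays.

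To obtain a uniform bound, put $\varepsilon=\pi-\theta$. Let $\mathcal A$ be the algebra of finite sums of functions
\[
\varepsilon^{-i}(\log\varepsilon)^lf(\varepsilon,v),\qquad i,l\in\Z_{\ge0},\quad f\in C^\infty([0,1]\times S_xM).
\]
It is preserved by differentiation and by integration in $\varepsilon$. The metric in polar coordinates is smooth up to $\varepsilon=0$, and $\omega$ is $\varepsilon^{a-1}$ times a smooth positive function. So the coefficients of $\nu^2$ lie in $\mathcal A$. So do $u_0^{\pm1}$, because $d-a$ is even. By \eqref{eq:uj}, every $u_j$ lies in $\mathcal A$.

By Taylor's formula, $u_j$ is then a bounded function plus finitely many terms $\varepsilon^{-i}(\log\varepsilon)^lf_{il}(v)$, with $(i,l)\ne(0,0)$ and $f_{il}$ smooth. Each $f_{il}$ vanishes on a dense set, and hence identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
The flat cones in the statement satisfy Huygens' principle by the classical formula and the method of images. Conversely, assume Huygens' principle and $V\ge0$. Fix $x\in M$, and let $j\le k$ be the largest index with $u_j(\cdot,x)\not\equiv0$. By \eqref{eq:uj},
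\[
\bigl(\Delta+V+j(2\rho-j)\bigr)u_j=0\quad\text{on }M\setminus F_x .
\]
The function $u_j$ is bounded, and $F_x$ has codimension $a\ge2$ and so has capacity zero. Thus $u_j$ extends to a smooth solution on $M$. Multiplying by $u_j$ and integrating shows that $j=0$, that $u_0$ is constant, and that $V=0$.

It follows that $\omega=\sin^{d-1}\theta$ about every point. The Taylor expansion at $\theta=0$ gives $\operatorname{Ric}=(d-1)h$. The shape operator $S$ of the distance spheres has trace $(d-1)\cot\theta$. The trace of the Riccati equation $S'+S^2+R=0$ then gives $\operatorname{tr}S^2=(d-1)\cot^2\theta$. This is the case of equality in the Cauchy--Schwarz inequality, so $S=(\cot\theta)I$ and $R=I$. Hence $Y$ has constant curvature one. As $d$ is even, $Y$ is $S^d$ or $\RP^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: necessity]
By Proposition~\ref{prop:blaschke} and \cite{OAI}, $M$ is one of the listed symmetric spaces, with diameter $\pi$. It remains to determine $V$. We use Funk's theorem that a smooth function on $\RP^2$ whose integrals over all closed geodesics vanish is zero.

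If $M=S^d$, then $u_0=1$ and
\[
u_1=-\frac1{4\sin\theta}\int_0^\theta V(\exp_x\theta'v)\,d\theta' .
\]
By Lemma~\ref{lem:bounded}, the integral of $V$ over every half of a great circle vanishes. Sliding the half circle along the circle shows that $V$ is even. Funk's theorem, applied to the great two-spheres, gives $V=0$.

In the other cases we use Weinstein's averaging argument \cite{Wei}. Put $V_*=-\beta(d-1-\beta)$ and, on $Y$,
\[
\nu_*=\sqrt{\Delta_h+V_*+\rho^2}=\sqrt{\Delta_h+(\mu/4)^2}.
\]
The eigenvalues of the Laplacian on $M$ are $l(l+\mu/2)$ with $l\in\Z_{\ge0}$. So the spectrum of $\nu_*$ lies in $\mu/4+\Z=\frac12+\Z$, as does that of $\nu$. The difference $W=\nu-\nu_*$ is a pseudodifferential operator of order $-1$ with principal symbol $(V-V_*)/(2|\xi|_h)$. Duhamel's formula gives
\[
0=e^{2\pi i\nu_*}e^{-2\pi i\nu}-\mathrm{Id}=-i\int_0^{2\pi}e^{it\nu_*}We^{-it\nu}\,dt .
\]
It also shows that $e^{-it\nu}-e^{-it\nu_*}$ gains one derivative on Sobolev spaces. Hence $\int_0^{2\pi}e^{it\nu_*}We^{-it\nu_*}\,dt$ gains two. By Egorov's theorem, $V-V_*$ has integral zero over every closed geodesic of $M$. Every point of a complex, quaternionic or octonionic projective space other than a line lies on a totally geodesic $\RP^2$. Funk's theorem now gives $V=V_*$.
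\end{proof}

\subsection{Sharpness}

We complete the proof of Theorem~\ref{thm:main} by showing that every case in the list occurs. The wave kernel for a quotient of $M$ is a finite sum of translates of the kernel for $M$, so we may take $Y=M$. The Hardy condition holds because $V+\rho^2=(\rho-\beta)^2$.

The function $z=\cos^2(\theta/2)$ is smooth on all of $M\times M$. On the sphere it is $(1+x\cdot y)/2$, and on a projective space it is the trace inner product of the rank one projectors representing $x$ and $y$. We show in Appendix~\ref{sec:calc} that
\begin{equation}\label{eq:bj}
u_j=b_jz^{\beta-j},\qquad b_0=1,\qquad b_j=\frac{(\beta-j+1)(\beta-j+a/2)}{4j}\,b_{j-1}.
\end{equation}
Since $\beta$ is an integer with $0\le\beta\le k$, the series \eqref{eq:hadamard} terminates, and its sum is
\begin{equation}\label{eq:explicit}
E_0=\frac1{2\pi^{k+1}}\sum_{j=0}^{\beta}b_j\,\frac{z^{\beta-j}}{(rr')^j}\,\delta^{(k-j)}(t^2-\sigma^2),\qquad t>0 .
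\end{equation}

We claim that $E=E_0$. For $\lambda>0$, the Laplace transform of $E_0$ in $t$ is
\[
R_\lambda=\frac1{2\pi^{k+1}}\sum_{j=0}^{\beta}b_j\,\frac{z^{\beta-j}}{(rr')^j}\Bigl(-\frac1{2\sigma}\partial_\sigma\Bigr)^{k-j}\frac{e^{-\lambda\sigma}}{2\sigma}.
\]
Because the Hadamard series terminates, $(L+\lambda^2)R_\lambda(\cdot,p')=\delta_{p'}$ on $\{\theta<\pi\}$. Both $z$ and $\sigma^2=(r+r')^2-4rr'z$ are smooth, so $R_\lambda$ is smooth off the diagonal. The equation therefore holds on all of $X$.

Let $f\in C_c^\infty(X)$ and $u=R_\lambda f$, so that $(L+\lambda^2)u=f$. The function $u$ and its gradient decay exponentially as $r\to\infty$. Near $r=0$, $u$ is $r^{-\beta}$ times a smooth function of $(r,y)$. Since $\beta<\rho$, both $u/r$ and $\nabla u$ lie in $L^2(X)$. Cutting off near $r=0$ and $r=\infty$ shows that $u$ belongs to the Friedrichs form domain. Thus $R_\lambda=(L+\lambda^2)^{-1}$, and $E=E_0$ by uniqueness of the Laplace transform.

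The kernel $E$ is therefore supported on $\{t=\sigma\}$, and Huygens' principle holds. This proves Theorem~\ref{thm:main}. It also shows that the sign condition in Theorem~\ref{thm:flat} cannot be dropped.

\appendix

\section{Hadamard coefficient calculation}\label{sec:calc}

Applying $\partial_t^2+L$ to $\sum_jU_j\chi_+^{j-k-1}(t^2-\sigma^2)$ gives the transport equations
\[
\mathcal T_jU_j=-LU_{j-1},\qquad \mathcal T_j=4\sigma\partial_\sigma-\Delta_g\sigma^2+4(j-\rho-1),
\]
where $U_{-1}=0$ and $U_0(p',p')=1$. They have unique smooth solutions on $\{\theta<\pi\}$, which is star-shaped about $p'$. With $H=\partial_\theta\log\omega$ we have
\begin{align*}
\sigma\partial_\sigma&=(r-r'\cos\theta)\partial_r+\frac{r'}r\sin\theta\,\partial_\theta,\\
-\Delta_g\sigma^2&=2n+\frac{2r'}r\bigl(H\sin\theta-2\rho\cos\theta\bigr).
\end{align*}
For a function $u$ on the link, it follows that
\[
\mathcal T_j(r^{-j}u)=2r'r^{-j-1}T_ju,\qquad L(r^{-j}u)=r^{-j-2}\bigl(\nu^2-(\rho-j)^2\bigr)u,
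\]
where
\[
T_j=2\sin\theta\,\partial_\theta+H\sin\theta+2(j-\rho)\cos\theta .
\]
Thus the functions $U_j=(rr')^{-j}u_j$ solve the transport equations exactly when
\begin{equation}\label{eq:transport}
T_0u_0=0,\qquad 2T_ju_j=-\bigl(\nu^2-(\rho-j+1)^2\bigr)u_{j-1}.
\end{equation}
The function $u_0$ in \eqref{eq:uj} solves the first equation, and hence
\begin{equation}\label{eq:Tj}
T_j(u_0f)=2u_0\sin^{1-j}\theta\;\partial_\theta(f\sin^j\theta).
\end{equation}
Integrating \eqref{eq:transport} by means of \eqref{eq:Tj} gives \eqref{eq:uj}.

Now let $M$ and $V$ be as in Theorem~\ref{thm:main}. The Jacobi operator has the eigenvalue $1$ with multiplicity $a-1$ and the eigenvalue $\frac14$ with multiplicity $d-a$. Therefore
\[
\omega=\bigl(2\sin(\theta/2)\bigr)^{d-a}\sin^{a-1}\theta,\qquad u_0=z^\beta .
\]
By \eqref{eq:Tj}, $T_jz^{\beta-j}=2j\,z^{\beta-j}$. On functions of $z$,
\[
-\Delta=z(1-z)\partial_z^2+\tfrac12\bigl(a-(d+a)z\bigr)\partial_z .
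\]
Since $\nu^2=\Delta+(\rho-\beta)^2$ and $\rho-\beta=(d+a-2)/4$, this gives
\[
\bigl(\nu^2-(\rho-j)^2\bigr)z^{\beta-j}=-(\beta-j)\bigl(\beta-j-1+\tfrac a2\bigr)z^{\beta-j-1}.
\]
Substituting $u_j=b_jz^{\beta-j}$ in \eqref{eq:transport} yields \eqref{eq:bj}.

\end{document}
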